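\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Kum}{\mathrm{Kum}_n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large\textsf{\textbf{Salem numbers and Gauss sums for \\ non-projective hyperk\"ahler manifolds}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
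\noindent\small
\textsc{Abstract}
For each of the four known series of hyperk\"ahler manifolds, we determine all dynamical degrees of bimeromorphic self-maps of its non-projective members. The proof compares Gauss sums of quadratic spaces with an isometry. It shows that every Salem number of degree 22 is the dynamical degree of a hyperk\"ahler automorphism.
\end{quotation}

\section*{Introduction}

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic two-forms are the multiples of one symplectic form. Apart from K3 surfaces, the known examples fall into the four series $\Kn$, $\Kum$, OG6 and OG10. The dynamical degree of a bimeromorphic self-map is its spectral radius on $H^2$. If the manifold is not projective, this is either 1 or a Salem number \cite{Og}. The problem is to decide which Salem numbers appear.

For K3 surfaces, the problem goes back to McMullen \cite{Mc} and was solved in \cite{GM,BT,Ba,T1,T2}. In higher dimensions, Bayer-Fluckiger, Muller and Sch\"utt \cite{BMS} recently solved it for maps with irreducible characteristic polynomial. This covers degree 8 for OG6 and degree 24 for OG10, and it never applies to $\Kn$ or $\Kum$. In the reducible case they give partial results, by comparison with K3 surfaces and complex tori.

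We drop the irreducibility and obtain the complete list for each series, where $n$ may depend on the Salem number. The task is to find out which Salem factors can be glued to a cyclotomic factor of the available size. We attach a Gauss sum to each self-conjugate maximal ideal of $\ZZ[t,t^{-1}]$, and this turns the question into one about the cyclotomic factor alone. Afterwards we show that, outside degrees 10 and 18, every number on one of the lists is realised by an automorphism. We also exhibit a Salem number of degree 18 which is on none of the lists.

\section{Gauss sums}

Quadratic spaces are always non-degenerate, and we put $q(x)=\frac12\langle x,x\rangle$. The space with $q=\sum_j a_jx_j^2$ is denoted by $[a_1,\dotsc,a_r]$. A lattice $\Lambda$ is even if $q$ is integral on it. Then $q$ is defined modulo integers on the discriminant group $A_\Lambda=\Lambda^\vee/\Lambda$.

For a quadratic space $Q$ over $\QQ_p$, choose an even lattice $\Lambda$ of full rank and put
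\[ \gamma(Q):=|A_\Lambda|^{-1/2}\sum\nolimits_{x\in A_\Lambda}e^{2\pi i q(x)}, \]
reading $\QQ_p/\ZZ_p$ as a subgroup of $\QQ/\ZZ$. This number is independent of $\Lambda$ and multiplicative in orthogonal sums. It equals 1 if $Q$ contains an even unimodular lattice, so $\gamma$ is a character of the Witt group. For a rational space $Y$, write $\gamma_p(Y)=\gamma(Y\otimes\QQ_p)$, and let $\sign Y$ be the number of positive squares minus the number of negative squares. With $\zeta=e^{2\pi i/8}$, Milgram's formula \cite[Appendix~4]{MH} states
\[ \prod\nolimits_p\gamma_p(Y)=\zeta^{\sign Y}. \]

\begin{example}\label{ex:lines}
If $p\nmid 2a$, then $\gamma_p([a])=1$. For odd $a$, let $\chi(a)=\pm1$ be congruent to $a$ modulo 4. Summing two, four and three terms, respectively, one finds
\[ \gamma_2([a])=\zeta^{\chi(a)},\quad \gamma_2([2a])=\zeta^{a}\quad(2\nmid a),\qquad
   \gamma_3([3a])=i\big(\tfrac a3\big)\quad(3\nmid a). \]
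\end{example}

\begin{example}\label{ex:norm}
Suppose that $A_\Lambda$ is a finite field $\kappa$, quadratic over a subfield $\kappa_0$, and that $q(x)=\frac1p\Tr_{\kappa_0/\FF_p}(cx\bar x)$ with $c\in\kappa_0^\times$. Each element of $\kappa_0^\times$ is a norm in $|\kappa_0|+1$ ways. So the sum is $1-(|\kappa_0|+1)$, and $\gamma=-1$.

Let $H_p$ be the negative of the norm form of the rational quaternion algebra ramified at $p$ and $\infty$. Its determinant is a square, and it is hyperbolic at all primes other than $p$. Hence $\gamma_p(H_p)=-1$ by Milgram's formula. Two spaces over $\QQ_p$ with equal dimensions and determinants but different Hasse invariants differ by $H_p\otimes\QQ_p$ in the Witt group. Their Gauss sums are therefore opposite.
\end{example}

\section{The result: Dynamical degrees of non-projective hyperk\"ahler manifolds}

Let $X$ be a hyperk\"ahler manifold with second Betti number $b$. The Beauville--Bogomolov form makes $L=H^2(X,\ZZ)$ a lattice of signature $(3,b-3)$. Let $U$ be the hyperbolic plane, and take $E_8$ negative definite and $A_2$ positive definite. For the known types, with $n\geq2$, the lattice $L$ is described by a positive definite lattice $P$:
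\[
\begin{array}{l|c|l|l|l}
\text{type} & b & L & P & \text{condition on } g\\ \hline
\Kn & 23 & U^3\oplus E_8^2\oplus P(-1) & \langle 2n-2\rangle & g=\pm1 \text{ on } A_L\\
\Kum & 7 & U^3\oplus P(-1) & \langle 2n+2\rangle & g=\det g \text{ on } A_L\\
\text{OG6} & 8 & U^3\oplus P(-1) & \langle2\rangle\oplus\langle2\rangle & \text{none}\\
\text{OG10} & 24 & U^3\oplus E_8^2\oplus P(-1) & A_2 & \text{none}
\end{array}
\]
An isometry $g$ of $L$ is a monodromy operator if and only if it preserves the orientation of positive three-spaces and satisfies the condition in the last column. For the four rows, see \cite[\S9]{Ma1}, \cite{Ma2,Mo}, \cite{MR} and \cite{On}.

A \emph{Salem number} is a real algebraic integer $\lambda>1$ of degree $d\geq4$ which is conjugate to $\lambda^{-1}$ and whose other conjugates lie on the unit circle. We fix $\lambda$ and its minimal polynomial $S$. We say that $\lambda$ \emph{occurs} for a type if it is the dynamical degree of a bimeromorphic self-map of a non-projective manifold of that type.

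The answer involves two invariants of $S$. Throughout, $\eps$ denotes a sign $\pm1$. For $F\in\ZZ[t]$ with $F(\pm1)\neq0$, let $s_\eps(F)$ be the squarefree part of $|F(\eps)|$. We abbreviate $s_\eps=s_\eps(S)$.

Next, give $R=\ZZ[t,t^{-1}]$ the involution $\bar t=t^{-1}$. Let $F$ be $S$ or a cyclotomic polynomial $\Phi_l$ with $l\geq3$. The field $E=\QQ[t]/(F)$ inherits the involution, and $R$ maps to its ring of integers $\mathcal O_E$. Define
\[ I(F):=\{\,\text{preimages in $R$ of the maximal ideals }\mathfrak P\subset\mathcal O_E
   \text{ with }\overline{\mathfrak P}=\mathfrak P\,\}. \]
For $F=\Phi_l$ the map $R\to\mathcal O_E$ is onto, so $I(\Phi_l)$ consists of all self-conjugate maximal ideals containing $\Phi_l$. We call $S$ \emph{linked} to an integer $l\geq1$ if some ideal in $I(S)$ contains $\Phi_l$. This is a finite check, involving only the primes which divide the resultant of $S$ and $\Phi_l$.

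\begin{theorem}\label{thm:main}
Let $\lambda$ be a Salem number of degree $d$.
\begin{enumerate}
\item[\upshape(i)] It occurs for $\Kn$ with some $n\geq2$ if and only if $d\leq22$ and, in case $d\in\{10,18\}$, the polynomial $S$ is linked to some $l$ with $\varphi(l)\leq22-d$.
\item[\upshape(ii)] It occurs for $\Kum$ with some $n\geq2$ if and only if $d=4$, or $d=6$ and $1\in\{s_+,s_-\}$.
\item[\upshape(iii)] It occurs for {\upshape OG6} if and only if one of the following holds:
 \begin{itemize}
 \item $d=4$;
 \item $d=6$, and $(2,t-1)\in I(S)$ or $(s_+,s_-)\not\equiv(3,3),(7,7)$ modulo $8$;
 \item $d=8$ and $s_+=s_-\in\{1,2\}$.
 \end{itemize}
\item[\upshape(iv)] It occurs for {\upshape OG10} if and only if one of the following holds:
 \begin{itemize}
 \item $d\leq20$ and $d\neq10,18$;
 \item $d=10$ and $S$ is linked to some $l$ with $\varphi(l)\leq12$;
 \item $d=18$ and $S$ is linked to one of $1,2,3,4,5,6,9,10,12,18$;
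 \item $d=22$, and there is an $\eps$ with $(3,t-\eps)\in I(S)$ or $s_\eps\not\equiv2$ modulo $3$;
 \item $d=24$ and $\{s_+,s_-\}=\{1,3\}$.
 \end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:earlier}
On non-projective K3 surfaces, every $\lambda$ with $d\leq20$ and $d\neq10,18$ occurs \cite{Ba,T1}. In degree 22 the condition is $s_+=s_-=1$ \cite{GM,BT}. In degree 18 it is that $S$ be linked to one of $1,2,3,4,6,12$, and there is a similar list in degree 10 \cite{T2}. These numbers pass to $\Kn$ by taking Douady spaces; for transfers of this kind see \cite{BMS}. The last items of (iii) and (iv) are Theorems~1.2 and~1.1 of \cite{BMS}, which we recover along the way.
\end{remark}

\section{The proof}

We begin by deciding when a Salem factor and a given complement can be glued to an even unimodular lattice. Twisting trace forms for this purpose comes from \cite{GM}, and the local analysis follows \cite{BT}. Connecting factors through common primes is the idea behind the obstruction groups of \cite{Ba,T2}; with Gauss sums we can do without those groups. We then translate the geometry into such a gluing problem, adding $P$ to $L$ as in \cite{BMS}, and solve it for each series.

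\subsection{Isometries of even unimodular lattices}

A \emph{$t$-space} is a rational quadratic space $Y$ with a semisimple isometry $t$ whose characteristic polynomial has integer coefficients. We write $Q^\eps$ for a quadratic space $Q$ with $t=\eps$. Decompose $Y=Y_+\oplus Y_-\oplus Y'$ orthogonally, where $Y_\eps=\ker(t-\eps)$, and let $G$ be the characteristic polynomial on $Y'$. If $Y_\eps\cong[a_1,\dotsc,a_r]$, define
\[ s_\eps(Y):=\text{the squarefree integer in the square class of }|G(\eps)\,a_1\dotsm a_r|. \]
This is multiplicative modulo squares.

The $R$-module $Y\otimes\QQ_p$ is the direct sum of its localisations $Y_\mm$ at the maximal ideals $\mm\ni p$, and $Y_\mm$ pairs non-trivially only with $Y_{\bar\mm}$. Call a rational or $p$-adic space with an isometry \emph{unimodular} if it contains an invariant even unimodular lattice. If $\mm\neq\bar\mm$, then $Y_\mm\oplus Y_{\bar\mm}$ is unimodular: add to an invariant lattice in $Y_\mm$ its dual in $Y_{\bar\mm}$. From now on, $\mm$ always denotes a self-conjugate maximal ideal, and $\gamma_\mm(Y):=\gamma(Y_\mm)$. Milgram's formula becomes
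\begin{equation}\label{eq:milgram}
 \prod\nolimits_\mm\gamma_\mm(Y)=\zeta^{\sign Y}.
\end{equation}
An invariant lattice in $Y$ is even and unimodular at almost all primes, and it can be changed freely at the others. Hence $Y$ is unimodular if and only if all $Y_\mm$ are.

\begin{lemma}\label{lem:extend}
In a unimodular space, every invariant even lattice $\Lambda$ of full rank lies in an invariant even unimodular lattice.
\end{lemma}

\begin{proof}
Let $\Lambda_1$ be invariant, even and unimodular. Then $\Lambda+(\Lambda^\vee\cap\Lambda_1)$ is invariant and even, and its dual is $\Lambda^\vee\cap(\Lambda+\Lambda_1)=\Lambda+(\Lambda^\vee\cap\Lambda_1)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $Y$ be a $t$-space of even dimension.
\begin{enumerate}
\item[\upshape(a)] If $t^2-1\notin\mm$, then $\gamma_\mm(Y)=\pm1$, and $Y_\mm$ is unimodular if and only if $\gamma_\mm(Y)=1$.
\item[\upshape(b)] If $\mm=(p,t-\eps)$ with $p$ odd, then $Y_\mm$ is unimodular if and only if $p\nmid s_\eps(Y)$ and $\gamma_\mm(Y)=1$. The first condition alone implies $\gamma_\mm(Y)=\pm1$.
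\item[\upshape(c)] If $\mm=(2,t-1)$, then $Y_\mm$ is unimodular if and only if $s_+(Y)$ and $s_-(Y)$ are odd and $\gamma_\mm(Y)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda\subset Y_\mm$ be maximal among the invariant lattices on which the bilinear form is integral. Then $A=\Lambda^\vee/\Lambda$ has no non-zero totally isotropic submodule. If $\mm^kA=0$ with $k\geq2$, then $\mm^{k-1}A$ is totally isotropic and hence zero. Therefore $A$ is a vector space over $\kappa=R/\mm$.

(a) The involution is non-trivial on $\kappa$, so the local ring $R_\mm$ contains an element $\theta$ with $\theta+\bar\theta=1$. Then $q(x)=\langle\theta x,x\rangle$, and $\Lambda$ is even. The form on $A$ is the trace of an anisotropic hermitian form over $\kappa$, whence $\dim_\kappa A\leq1$. If $A=0$, then $Y_\mm$ is unimodular. Otherwise $\gamma_\mm(Y)=-1$ by Example~\ref{ex:norm}.

In (b) and (c), $t$ acts on $A$ as a scalar, so $A$ is an anisotropic symmetric bilinear space over $\FF_p$. We compute the parity of its dimension. Let $G_\mm$ be the characteristic polynomial on $Y'_\mm$. The form $\langle(t-t^{-1})x,y\rangle$ on $Y'_\mm$ is alternating and non-degenerate. Hence $Y'_\mm$ has even dimension, and its determinant is $G_\mm(1)G_\mm(-1)$ modulo squares. The valuation of $G_\mm(\eps)$ equals $v_p(G(\eps))$ if $t-\eps\in\mm$, and it is zero otherwise. As $\dim Y_++\dim Y_-$ is even, we obtain, modulo 2,
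\[ \dim A\equiv v_p(s_\eps(Y))\ \text{ in (b)},\qquad
   \dim A\equiv v_2(s_+(Y)s_-(Y))\ \text{ in (c)}. \]

(b) If $p\mid s_\eps(Y)$, then $Y_\mm$ contains no unimodular lattice at all. Otherwise $A$ is zero or the anisotropic plane, and in the second case $\gamma_\mm(Y)=-1$ by Example~\ref{ex:norm}.

(c) Let $t$ exchange the two isotropic basis vectors of $U$, so that $U_\QQ=[1]^+\oplus[-1]^-$. Adding this space to $Y$ changes neither $s_\pm$ nor $\gamma_\mm$. By Lemma~\ref{lem:extend} it does not affect unimodularity either, since $U$ splits off every integral lattice containing it. So we may assume $\det t=1$. Then \cite[Theorem~8.1]{BT} says that $Y_\mm$ is unimodular if and only if
\begin{enumerate}
\item[(1)] it contains an invariant unimodular lattice, not necessarily even,
\item[(2)] it contains an even unimodular lattice, not necessarily invariant, and
\item[(3)] the spinor norm of $t$ on $Y_\mm$ has even valuation.
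\end{enumerate}
By \cite{Za}, this spinor norm is $G_\mm(-1)\det Y_-$ modulo squares. Thus (3) means that $s_-(Y)$ is odd. The map $x\mapsto\langle x,x\rangle$ is additive on $A$, so $\dim A\leq1$. Thus (1) means that $v_2(s_+(Y)s_-(Y))$ is even, and in that case $\Lambda$ is unimodular.

Condition (2) implies $\gamma_\mm(Y)=1$. Conversely, let $\gamma_\mm(Y)=1$ and let $\Lambda$ be unimodular and odd. Its even sublattice $\Lambda_0$ has $|A_{\Lambda_0}|=4$. The two elements of $\Lambda/\Lambda_0$ contribute $1$ and $-1$ to the Gauss sum, so $q$ vanishes on the other two. Each of these generates an even unimodular overlattice, which gives (2).
\end{proof}

Let $F$ be $S$ or $\Phi_l$ with $l\geq3$, and let $E_0$ be the fixed field of the involution on $E=\QQ[t]/(F)$. The $t$-spaces with characteristic polynomial $F$ are the spaces
\[ V(a)=\big(E,\ \Tr_{E/\QQ}(ax\bar y)\big),\qquad a\in E_0^\times. \]
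Over $\RR$, each pair of roots on the unit circle contributes a definite plane, whose sign is that of $a$ at the corresponding place. The pair $\lambda^{\pm1}$ contributes a hyperbolic plane. So $V(a)$ can be chosen negative definite for $\Phi_l$, and of signature $(3,d-3)$ for $S$. If $\mm\notin I(F)$, then $V(a)_\mm$ is a sum of pairs $E_{\mathfrak P}\oplus E_{\overline{\mathfrak P}}$ of dual isotropic subspaces, hence unimodular. Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:split}
 \gamma_\mm(V(a))=1\ \text{ if }\mm\notin I(F),\qquad
 p\nmid s_\eps(F)\ \text{ if }(p,t-\eps)\notin I(F).
\end{equation}

A \emph{chain} is a product $F=F_1\dotsm F_k$ with $k\geq1$, where $F_1=S$, the other factors are of the form $\Phi_l$ with $l\geq3$, and $I(F_j)\cap I(F_{j+1})\neq\emptyset$ for $j<k$. Put $I(F)=\bigcup_jI(F_j)$. We say that a $t$-space $W$ \emph{fits} $F$ if
\[ \sign W\equiv\deg F-6\pmod 8,\qquad s_\pm(W)=s_\pm(F),\qquad
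   \gamma_\mm(W)\neq-1\ \text{ for }\mm\notin I(F). \]

\begin{proposition}\label{prop:glue}
A $t$-space $W$ fits a chain $F$ if and only if there is a unimodular space $Y=V_1\oplus\dotsb\oplus V_k\oplus W$ in which $V_j$ has characteristic polynomial $F_j$, the signature of $V_1$ is $(3,d-3)$, and the other $V_j$ are negative definite. In this case $\gamma_\mm(W)=1$ for all $\mm\notin I(F)$.
\end{proposition}

\begin{proof}
If $Y$ is unimodular, then $8\mid\sign Y$, and Lemma~\ref{lem:local} gives $s_\pm(Y)=1$ and $\gamma_\mm(Y)=1$ for all $\mm$. Together with \eqref{eq:split}, this shows that $W$ fits $F$ and proves the last claim.

Conversely, let $W$ fit $F$, and take any spaces $V_j$ with the required polynomials and signatures. Then $8\mid\sign Y$ and $s_\pm(Y)=1$. We have $\gamma_\mm(Y)=\pm1$ for $\mm\neq(2,t-1)$ by Lemma~\ref{lem:local}, and then for $(2,t-1)$ as well by \eqref{eq:milgram}. The finite set $\Sigma=\{\mm\mid\gamma_\mm(Y)=-1\}$ has even cardinality by \eqref{eq:milgram}, and it lies in $I(F)$ by \eqref{eq:split}.

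Let $\mm\neq\mm'$ belong to the same $I(F_j)$, and write $V_j=V(a)$. Above them, choose places $w$ and $w'$ of $E_0$ which do not split in $E$. By \cite[71:19a]{OM}, there is $c\in E_0^\times$ which fails to be a local norm from $E$ at exactly $w$ and $w'$. Replace $a$ by $ac$. At all other places, the real ones included, the local form stays the same up to isometry. At $w$ and $w'$ it keeps its determinant and changes its Hasse invariant \cite[Theorem~2.7]{Mi}. By Example~\ref{ex:norm}, the only effect on the Gauss sums is to reverse the signs of $\gamma_\mm(Y)$ and $\gamma_{\mm'}(Y)$.

Consecutive sets $I(F_j)$ meet, so a sequence of such steps reverses the signs at any two given ideals of $I(F)$. We can thus make $\Sigma$ empty, and then $Y$ is unimodular by Lemma~\ref{lem:local}.
\end{proof}

\begin{example}\label{ex:block}
For a chain $F$ and any choice of the two signs, let
\[ B=[\pm s_+(F)]^+\oplus[\pm s_-(F)]^-. \]
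Then $s_\pm(B)=s_\pm(F)$. Let $\mm\notin I(F)$. By \eqref{eq:split} and Example~\ref{ex:lines}, we have $\gamma_\mm(B)=1$ if $\mm\neq(2,t-1)$, and $\gamma_\mm(B)\in\{1,i,-i\}$ if $\mm=(2,t-1)$. So $B$ satisfies the second and third conditions for fitting $F$.
\end{example}

\subsection{Isometries and bimeromorphic maps}

The next statement adapts McMullen's construction \cite{Mc} to our situation; compare also \cite{Og,BMS}.

\begin{proposition}\label{prop:torelli}
The number $\lambda$ occurs for a given type if and only if there is an even unimodular lattice $M$ with an isometry $t$ such that
\begin{itemize}
\item $M$ contains $P$ as a primitive invariant sublattice,
\item $M_\QQ=V\oplus N\oplus P_\QQ$ as $t$-spaces, where $V$ has characteristic polynomial $S$ and signature $(3,d-3)$, and $N$ is negative definite of dimension $b-d$,
\item $\det t=1$ if the type is $\Kum$.
\end{itemize}
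If $\lambda$ occurs, one can arrange that $t|_P=\pm1$ for {\upshape OG10}, and that $t|_P$ is a reflection for {\upshape OG6}.
\end{proposition}

\begin{proof}
Let $f$ be a bimeromorphic self-map of a non-projective $X$ with dynamical degree $\lambda$. Then $g=f^*$ is a Hodge isometry and a monodromy operator \cite[\S3]{Ma1}. It preserves the positive cone in the Lorentzian space $H^{1,1}(X,\RR)$. So its only eigenvalues off the unit circle are $\lambda^{\pm1}$. They are simple, and their eigenvectors span a hyperbolic plane in $H^{1,1}(X,\RR)$. Put $V=\ker S(g)$ and $N=V^\perp$, so that $L_\QQ=V\oplus N$.

The symplectic form is an eigenvector, hence it lies in $V_\CC$ or in $N_\CC$. In the second case $V$ would consist of rational $(1,1)$-classes, some of positive square, and $X$ would be projective by \cite[Theorem~3.11]{Hu}. So the first case holds. Then $V$ has signature $(3,d-3)$, and $N$ is negative definite.

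The discriminant forms of $L$ and $P$ are opposite. By the table, the action of $g$ on $A_L=A_P$ is induced by an isometry $\pi$ of $P$. For OG6 we take for $\pi$ either $\mathrm{diag}(1,-1)$ or the exchange of the summands, and otherwise $\pi=\pm1$. For $\Kum$ we have $\pi=\det g$. Now $t=g\oplus\pi$ extends to the even unimodular lattice $M$ obtained by gluing $L$ and $P$ \cite[\S\S1.5, 1.6]{Ni}.

Conversely, let $M$ and $t$ be given. The lattice $P^\perp\subset M$ has the signature and discriminant form of $L$, so it is isometric to $L$ by \cite[Corollary~1.13.3]{Ni}. The restriction $g$ of $t$ satisfies the condition in the table. Exactly one of the definite invariant planes in $V_\RR$ is positive. Let $\omega$ be an eigenvector in its complexification. The period map is surjective \cite[Theorem~8.1]{Hu}, so there is a marked manifold $X$ of the given type with period $\omega$. As $S$ is irreducible, $\NS(X)_\QQ=N$. This space is negative definite, so $X$ is not projective.

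The Hodge isometry $g$ rotates the period plane. It preserves the positive cone, because it multiplies an isotropic $(1,1)$-class by $\lambda>0$. Hence $g$ preserves the orientation and is a monodromy operator. We now use the global Torelli theorem of Verbitsky and Huybrechts' description of inseparable marked manifolds \cite[Theorems~2.2 and~3.2]{Ma1}. They show that $g$ is induced by a cycle $Z+\sum_jZ_j$ in $X\times X$, where $Z$ is the graph of a bimeromorphic map $f$ and no $Z_j$ dominates a factor. Each $Z_j$ sends $H^2$ into the span of a divisor class. So $g-f_*$ has its image in $N$. Both $g$ and $f_*$ preserve $V=N^\perp$, so they agree on $V$. Since $N$ is definite and $S$ is reciprocal, $f$ has dynamical degree $\lambda$.
\end{proof}

\subsection{The four series}

Propositions~\ref{prop:glue} and~\ref{prop:torelli} combine in two ways.
\begin{enumerate}
\item[(A)] If $\lambda$ occurs, then $d\leq b$, the space $W=N\oplus P_\QQ$ fits $S$, and $\gamma_\mm(W)=1$ for all $\mm\notin I(S)$.
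\item[(B)] Suppose that the type is not $\Kum$ and that $P$ has no proper even overlattice. If a space $W=N'\oplus P_\QQ$ fits a chain $F$, where $t(P)=P$ and $N'$ is negative definite of dimension $b-\deg F$, then $\lambda$ occurs.
\end{enumerate}
For (B), Lemma~\ref{lem:extend} provides an invariant even unimodular lattice $M$ containing $P$, and $P$ is primitive in $M$ by assumption. The assumption holds for OG6, for OG10, and for $\Kn$ with $n-1$ squarefree.

Short chains can already be accommodated in the K3 lattice. The following lemma is essentially contained in the results quoted in Remark~\ref{rem:earlier}, but it is quickly proved.

\begin{lemma}\label{lem:short}
Let $F$ be a chain of degree $e\leq20$. If $e\equiv2$ modulo $8$, assume that $I(F)$ contains an ideal $(p,t-\eps)$. Then $\lambda$ occurs for {\upshape OG10} and for every $\Kn$.
\end{lemma}

\begin{proof}
If $4\mid e$, then $I(F)$ contains such an ideal automatically. Otherwise all Gauss sums of $V_1\oplus\dotsb\oplus V_k$ would be $\pm1$, by \eqref{eq:split} and Lemma~\ref{lem:local}(a), and \eqref{eq:milgram} would give $4\mid6-e$.

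Let $D$ be a sum of copies of $(E_8\otimes\QQ)^+$, together with one copy of $H_p^\eps$ if $e\equiv0,2$ modulo 8, such that $e+\dim D\in\{20,22\}$. Then $s_\pm(D)=1$, and $\gamma_\mm(D)=1$ for $\mm\notin I(F)$. If $e+\dim D=20$, put
\[ W=D\oplus[-s_+(F)]^+\oplus[-s_-(F)]^-. \]
If $e+\dim D=22$, then some eigenspace $D_\delta$ has dimension at least four, so it represents every negative rational number. Write $D=D'\oplus[-s_\delta(F)]^\delta$ and put
\[ W=D'\oplus[-s_{-\delta}(F)]^{-\delta}. \]
In both cases $W$ is negative definite of dimension $22-e$, and it has the same $s_\pm$ and $\gamma_\mm$ as $D\oplus B$ for some $B$ as in Example~\ref{ex:block}. So $W$ fits $F$, and Proposition~\ref{prop:glue} gives an even unimodular lattice of signature $(3,19)$ with an isometry. Add the even unimodular lattice obtained by gluing $P(-1)$ and $P$, with $t=1$, and apply Proposition~\ref{prop:torelli}.
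\end{proof}

We will also need the definite $t$-spaces $N$ of dimension two. If $t$ is not a reflection, then it is $\pm1$ or has order 3, 4 or 6. Therefore
\begin{equation}\label{eq:planes}
 t|_N \text{ is a reflection, or } 1\in\{s_+(N),s_-(N)\}, \text{ or } s_+(N)=s_-(N)=2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on the even number $d$ follow from $d\leq b$.

(i) Let $d\in\{10,18\}$ and suppose that $\lambda$ occurs. The space $W$ in (A) has $\sign W\equiv4$ modulo 8. By \eqref{eq:milgram}, $\gamma_\mm(W)\neq1$ for some $\mm$. This ideal lies in $I(S)$, and it contains an irreducible factor of the characteristic polynomial of $W$, because $W_\mm\neq0$. Thus
\begin{equation}\label{eq:link}
 \text{$S$ is linked to 1, to 2, or to some $l$ with $\Phi_l$ occurring in $N$.}
\end{equation}
Since $\dim N=23-d$ is odd, we get $\varphi(l)\leq22-d$.

For the converse, Lemma~\ref{lem:short} with $F=S$ settles all $d\leq20$, unless $d\in\{10,18\}$ and $S$ is linked neither to 1 nor to 2. In that case $s_\pm=1$ by \eqref{eq:split}. By hypothesis, $S\Phi_l$ is a chain for some $l\geq3$ with $\varphi(l)\leq22-d$. If $\varphi(l)=8$, which forces $d=10$, we extend this chain by one more factor:
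\[
\begin{array}{l|ccccc}
l & 15 & 16 & 20 & 24 & 30\\ \hline
\text{new factor} & \Phi_3 & \Phi_4 & \Phi_5 & \Phi_3 & \Phi_6\\
\text{common ideal} & (5,\Phi_3) & (2,t-1) & (2,\Phi_5) & (2,\Phi_3) & (5,\Phi_6)
\end{array}
\]
We arrive at a chain $F$ of degree 12, 14, 16, 20 or 22, and Lemma~\ref{lem:short} applies unless the degree is 22.

It remains to treat chains $F$ of degree 22, including $F=S$ for $d=22$. By Example~\ref{ex:block}, the space
\begin{equation}\label{eq:22}
 W=[-s_+(F)]^+\oplus[s_-(F)]^-
\end{equation}
fits $F$. Now (B) applies, with $P=\langle2s_-(F)\rangle$ spanning the second summand.

\smallskip
(ii) If $d=6$ and $\lambda$ occurs, then $t$ has determinant 1 on the plane $W$ and preserves the line $P_\QQ$. So $t=\eps$ on $W$ for some $\eps$, and $s_{-\eps}=1$. Conversely, put
\[ W=[1,-s_\eps]^\eps\ \text{ if } d=6,\ s_{-\eps}=1,\qquad
   W=[1,-s_+]^+\oplus[-1,-s_-]^-\ \text{ if } d=4. \]
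These spaces fit $S$, by the computation in Example~\ref{ex:block} and $\gamma_2([1,-1])=1$. They have $\det t=1$ and an eigenspace which is an indefinite plane. In the lattice given by Proposition~\ref{prop:glue}, choose a primitive vector $v$ of this plane with $q(v)\geq3$. Proposition~\ref{prop:torelli} applies with $P=\ZZ v$ and $n=q(v)-1$.

\smallskip
(iii) For $d=4$, the space $[-s_+]^+\oplus[-s_-]^-\oplus[-1,-1]^+\oplus P_\QQ^+$ fits $S$, and (B) applies. For $d=6,8$ we may take $t|_P$ to be a reflection. Then $P_\QQ=[c]^+\oplus[c]^-$, and both $c=1$ and $c=2$ are possible.

If $d=8$, then $W=P_\QQ$. Its only Gauss sum different from 1 equals $i$, so it fits $S$ exactly when $s_+=s_-=c$.

If $d=6$ and $t|_N$ is a reflection, then $s_\pm(W)=s_\pm$ holds exactly for $N=[-cs_+]^+\oplus[-cs_-]^-$. By \eqref{eq:split}, this $W$ can fail to fit only at $\mm=(2,t-1)$, and only if $\mm\notin I(S)$. In that case $s_+$ and $s_-$ are odd, and
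\[ \gamma_\mm(W)=\zeta^{2-\chi(s_+)-\chi(s_-)}\ \text{ for }c=1,\qquad
   \gamma_\mm(W)=\zeta^{2-s_+-s_-}\ \text{ for }c=2. \]
Both values are $-1$ precisely when $(s_+,s_-)\equiv(3,3)$ or $(7,7)$ modulo 8. So (B) proves sufficiency. In the excluded case, any $N$ in (A) would have $s_\pm(N)=cs_\pm\geq3$. Then $t|_N$ would be a reflection by \eqref{eq:planes}, which we have just ruled out.

\smallskip
(iv) We may take $P_\QQ=[1,3]^\eps$. Its only Gauss sum different from 1 is the one at $(3,t-\eps)$, which equals $i$. Hence $P_\QQ$ fits a chain $F$ of degree 24 exactly when $s_\eps(F)=3$ and $s_{-\eps}(F)=1$. This settles $d=24$.

For a chain $F$ of degree 22, put $\sigma_\pm=s_\pm(F)$ and consider
\begin{equation}\label{eq:og}
 W=[-3\sigma_\eps]^\eps\oplus[-\sigma_{-\eps}]^{-\eps}\oplus[1,3]^\eps.
\end{equation}
As in Example~\ref{ex:block}, this space can fail to fit only at $\mm=(3,t-\eps)$, and only if $\mm\notin I(F)$. Then $3\nmid\sigma_\eps$, and Example~\ref{ex:lines} gives
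\[ \gamma_\mm(W)=i\big(\tfrac{-\sigma_\eps}3\big)\cdot i=\big(\tfrac{\sigma_\eps}3\big). \]
So $\lambda$ occurs if, for some $\eps$, we have $(3,t-\eps)\in I(F)$ or $\sigma_\eps\not\equiv2$ modulo 3.

In the other direction we use the following observation.
\begin{enumerate}
\item[($*$)] Let $W'=N'\oplus[1,3]^\eps$, where $N'$ is a negative definite plane, and assume $s_+(W')\equiv s_-(W')\equiv2$ modulo 3. Then $\gamma_{(3,t-\eps)}(W')=-1$.
\end{enumerate}
Indeed, $3\mid s_\eps(N')$ and $s_{-\eps}(N')\neq1$, so $t|_{N'}$ is a reflection by \eqref{eq:planes}. Hence $W'$ has the shape \eqref{eq:og} with $\sigma_\pm=s_\pm(W')$, and the same computation applies. Together with (A), this completes the case $d=22$.

For $d\leq20$, sufficiency follows from the chains used in (i). Only those of degree 22 need a comment. There $s_\pm=1$, and $F/S$ is $\Phi_{20}\Phi_5$ or $\Phi_l$ with $\varphi(l)\in\{4,12\}$. Unless $l=8$, this quotient takes the value 1 at $1$ or at $-1$, so that \eqref{eq:og} fits $F$ for some $\eps$. The two additional values $l=9,18$ in degree 18 give chains $S\Phi_l$ of degree 24. Again we may assume $s_\pm=1$, so $\{s_+(F),s_-(F)\}=\{1,3\}$ and (B) applies.

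Finally, the proof of \eqref{eq:link} holds for OG10 as well. For $d=10$ it gives $\varphi(l)\leq14$, and $\varphi$ omits the value 14. Let $d=18$, and suppose that $\lambda$ occurs although $S$ is linked to none of the listed numbers. Then $s_\pm(W)=s_\pm=1$, and $\Phi_7$, $\Phi_{14}$ or $\Phi_8$ occurs in the six-dimensional space $N$. In the first two cases $7\mid s_+(W)s_-(W)$, a contradiction. In the third case, let $W'$ be the orthogonal complement of $\ker\Phi_8(t)$ in $W$. Since $\Phi_8(\pm1)=2$, we have $s_\pm(W')=2$. By ($*$), $\gamma_\mm(W)=\gamma_\mm(W')=-1$ for $\mm=(3,t-\eps)$. So $\mm\in I(S)$, and $S$ is linked to 1 or 2, again a contradiction.
\end{proof}

\section{The refinement: Automorphisms and fixed dimension}

Theorem~\ref{thm:main} produces maps which may have points of indeterminacy, and it leaves $n$ free. The spaces in its proof are explicit enough to say more on both counts.

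\subsection{Automorphisms}

\begin{theorem}\label{thm:aut}
Let $\lambda$ be a Salem number of degree $d$.
\begin{enumerate}
\item[\upshape(i)] If $d=22$, then $\lambda$ is the dynamical degree of an automorphism of a non-projective manifold of type $\Kn$ with $n=s_-+1$ and Picard number one.
\item[\upshape(ii)] Let $d\neq10,18$. Then $\lambda$ is the dynamical degree of an automorphism of a non-projective hyperk\"ahler manifold of known type if and only if $d\leq22$, or $d=24$ and $\{s_+,s_-\}=\{1,3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ and $g$ from the proof of Proposition~\ref{prop:torelli}, and suppose that $g$ is the identity on $N=\NS(X)_\QQ$. The K\"ahler cone consists of the classes in the positive cone which are positive on all rational curves \cite{Bo}. The quadratic form identifies curve classes with elements of $N$, so $g$ preserves this cone. A monodromy operator which is a Hodge isometry and maps a K\"ahler class to a K\"ahler class is induced by an automorphism \cite[Theorem~1.3]{Ma1}.

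For $d=22$, the space \eqref{eq:22} has $N=[-s_+]^+$, and this proves (i). In (ii), necessity follows from Theorem~\ref{thm:main}. Sufficiency follows from $N=0$ if $d=24$, from (i) if $d=22$, and from the K3 surfaces in Remark~\ref{rem:earlier} if $d\leq20$.
\end{proof}

\subsection{Fixed dimension}

When $n-1$ is squarefree, (A) and (B) give a necessary and sufficient condition for the single type $\Kn$. We spell it out in the top degree, writing $(\,,)_p$ for the Hilbert symbol.

\begin{proposition}\label{prop:fixed}
Let $d=22$ and let $m=n-1$ be squarefree. Then $\lambda$ occurs for $\Kn$ if and only if, for some $\eps$, one of the following holds:
\begin{itemize}
\item $s_\eps=m$;
\item $s_{-\eps}=1$, and $(m,s_\eps)_p=1$ for all primes $p$ with $(p,t-\eps)\notin I(S)$.
\end{itemize}
In particular, $\lambda$ occurs for $\mathrm{K3}^{[2]}$ if and only if $|S(1)|$ or $|S(-1)|$ is a square.
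\end{proposition}

\begin{proof}
We have to decide when $W=N\oplus[m]^\eps$ fits $S$, where $N$ is a negative line. If $t=-\eps$ on $N$, then $s_\pm(W)=s_\pm$ means $m=s_\eps$ and $N=[-s_{-\eps}]^{-\eps}$. This space fits by Example~\ref{ex:block}.

If $t=\eps$ on $N$, it means $s_{-\eps}=1$ and $W=[m,-ms_\eps]^\eps$. By Example~\ref{ex:norm}, the Gauss sum at $(p,t-\eps)$ is $(m,s_\eps)_p$ times that of $[1,-s_\eps]^\eps$. The latter space fits $S$, as in the proof of Theorem~\ref{thm:main}(ii). So its Gauss sums outside $I(S)$ equal 1, by Proposition~\ref{prop:glue}, and the claim follows.
\end{proof}

\begin{remark}
Two finer questions remain. We do not determine, for a given $\lambda$, all $n$ for which it occurs. In degrees 10 and 18, we do not decide when the maps of Theorem~\ref{thm:main} can be chosen biregular.
\end{remark}

\subsection{Examples}

Write $S(t)=t^{d/2}\,T(y)$ with $y=t+t^{-1}$. If $l\geq3$ and $p\equiv1$ modulo $l$, then no self-conjugate maximal ideal contains both $p$ and $\Phi_l$. So $S$ is not linked to $l$ if all prime factors of the norm of $T(2\cos\frac{2\pi}l)$ are congruent to 1 modulo $l$.

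\begin{example}
Let $S=t^{22}-t^{21}-t^{20}-\dotsb-t+1$. Rouch\'e's theorem, applied to $(t-1)S=t^{22}(t-2)+(2t-1)$, shows that at most one root lies outside the unit circle. There is one, since $S(1)=-19$. Hence all irreducible factors of $S$ are reciprocal. Modulo 2, $S$ equals $\Phi_{23}$, whose two irreducible factors are exchanged by $t\mapsto t^{-1}$. So $S$ is irreducible. As $s_+=19$ and $s_-=3$, its Salem number occurs neither for K3 surfaces nor for $\mathrm{K3}^{[2]}$. By Theorem~\ref{thm:aut}, it is the dynamical degree of an automorphism of a manifold of type $\mathrm{K3}^{[4]}$.
\end{example}

\begin{example}
The Salem number $1.1883\dots$ has the minimal polynomial
\[ t^{18}-t^{17}+t^{16}-t^{15}-t^{12}+t^{11}-t^{10}+t^9-t^8+t^7-t^6-t^3+t^2-t+1. \]
Here $T=-1$ at $0,\pm1,\pm2$, and $T(\sqrt3)=5-2\sqrt3$ has norm 13. By Remark~\ref{rem:earlier}, this number occurs on no non-projective K3 surface. However, $T(\sqrt2)=2\sqrt2-1$ has norm $-7$. So $y^2-2$ generates a prime of $E_0$ with residue field $\FF_7$. This prime is inert in $E$, because $y^2-4\equiv-2$ is not a square in $\FF_7$. Thus $S$ is linked to 8, and \eqref{eq:22} with $F=S\Phi_8$ shows that the number occurs for $\mathrm{K3}^{[3]}$.
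\end{example}

\begin{example}
Let $z=(y^2-1)(y^2-4)$ and $T=(y-24)\,z\,(z+1)-1$. The set where $-1\leq z\leq0$ consists of four intervals in $[-2,2]$. We have $T=-1$ at their end points and $T>0$ where $z=-\frac12$. So $T$ has eight roots in $(-2,2)$ and one root greater than 2. At every root, $y-24$ is an algebraic unit, so no factor of $T$ has all its roots in $(-2,2)$. Hence $T$ is irreducible and defines a Salem number of degree 18.

Since $T=-1$ at $\pm1,\pm2$, there is no link to 1, 2, 3 or 6. The other relevant norms are, up to sign,
\[
\begin{array}{c|ccccccc}
l & 4 & 5 & 8 & 9 & 10 & 12 & 18\\ \hline
\text{norm} & 13\cdot37 & 11^2\cdot101 & 2393 & 148411 & 11261 & 2389 & 19\cdot7993
\end{array}
\]
Each prime shown is congruent to 1 modulo $l$. By Theorem~\ref{thm:main}, this Salem number occurs on no non-projective hyperk\"ahler manifold of known type.
\end{example}

\begin{thebibliography}{BMS}
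\small

\bibitem[Ba]{Ba} E.~Bayer-Fluckiger: Automorphisms of K3 surfaces, signatures, and isometries of lattices. Preprint, arXiv (2022).

\bibitem[BMS]{BMS} E.~Bayer-Fluckiger, S.~Muller, M.~Sch\"utt: Dynamical degrees of automorphisms of non-projective hyperk\"ahler manifolds. arXiv:2610.14243.

\bibitem[BT]{BT} E.~Bayer-Fluckiger, L.~Taelman: Automorphisms of even unimodular lattices and equivariant Witt groups. J.\ Eur.\ Math.\ Soc.\ \textbf{22}, 3467--3490 (2020).

\bibitem[Bo]{Bo} S.~Boucksom: Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne. C.~R.\ Acad.\ Sci.\ Paris \textbf{333}, 935--938 (2001).

\bibitem[GM]{GM} B.~H.~Gross, C.~T.~McMullen: Automorphisms of even unimodular lattices and unramified Salem numbers. J.\ Algebra \textbf{257}, 265--290 (2002).

\bibitem[Hu]{Hu} D.~Huybrechts: Compact hyperk\"ahler manifolds: basic results. Invent.\ Math.\ \textbf{135}, 63--113 (1999). Erratum: \textbf{152}, 209--212 (2003).

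\bibitem[Ma1]{Ma1} E.~Markman: A survey of Torelli and monodromy results for holomorphic-symplectic varieties. In: Complex and differential geometry, Springer Proc.\ Math.\ \textbf{8}, 2011, pp.~257--322.

\bibitem[Ma2]{Ma2} E.~Markman: The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians. J.\ Eur.\ Math.\ Soc.\ \textbf{25}, 231--321 (2023).

\bibitem[Mc]{Mc} C.~T.~McMullen: Dynamics on K3 surfaces: Salem numbers and Siegel disks. J.\ Reine Angew.\ Math.\ \textbf{545}, 201--233 (2002).

\bibitem[Mi]{Mi} J.~Milnor: On isometries of inner product spaces. Invent.\ Math.\ \textbf{8}, 83--97 (1969).

\bibitem[MH]{MH} J.~Milnor, D.~Husemoller: Symmetric bilinear forms. Springer-Verlag, 1973.

\bibitem[Mo]{Mo} G.~Mongardi: On the monodromy of irreducible symplectic manifolds. Algebr.\ Geom.\ \textbf{3}, 385--391 (2016).

\bibitem[MR]{MR} G.~Mongardi, A.~Rapagnetta: Monodromy and birational geometry of O'Grady's sixfolds. J.\ Math.\ Pures Appl.\ \textbf{146}, 31--68 (2021).

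\bibitem[Ni]{Ni} V.~V.~Nikulin: Integral symmetric bilinear forms and some of their applications. Math.\ USSR Izv.\ \textbf{14}, 103--167 (1980).

\bibitem[Og]{Og} K.~Oguiso: Bimeromorphic automorphism groups of non-projective hyperk\"ahler manifolds -- a note inspired by C.~T.~McMullen. J.\ Differential Geom.\ \textbf{78}, 163--191 (2008).

\bibitem[OM]{OM} O.~T.~O'Meara: Introduction to quadratic forms. Springer-Verlag, 1963.

\bibitem[On]{On} C.~Onorati: On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces. J.\ Algebraic Geom.\ \textbf{31}, 425--465 (2022).

\bibitem[T1]{T1} Y.~Takada: Lattice isometries and K3 surface automorphisms: Salem numbers of degree 20. J.\ Number Theory \textbf{252}, 195--242 (2023).

\bibitem[T2]{T2} Y.~Takada: Characteristic polynomials of isometries of even unimodular lattices. Preprint, arXiv (2024).

\bibitem[Za]{Za} H.~Zassenhaus: On the spinor norm. Arch.\ Math.\ \textbf{13}, 434--451 (1962).

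\end{thebibliography}
\end{document}
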